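\documentclass{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\bM}{{\mathbb M}}
\newcommand{\cD}{{\mathcal D}}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Euclidean distortion of slit carpets]{Short proofs and sharp bounds for the Euclidean distortion of slit carpets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Eriksson-Bique and Joutsenlahti proved that the Euclidean distortion of the $n$th stage $\bM_n$ of Merenkov's slit carpet is $O(\sqrt n)$ and $\Omega(\sqrt{n/\log n})$. We give a short, self-contained proof of this theorem. The upper bound comes from an explicit piecewise affine map. The lower bound comes from the parallelogram law on a single vertical line, which is found by nesting intervals. A small change to the map lowers its distortion to $O(\sqrt{n/\log n})$. The logarithm is therefore necessary, which answers a question of the same authors.
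\end{abstract}

\maketitle

\section{Introduction}

\noindent Question 8 in the list of Heinonen and Semmes \cite{HS} asks whether, for an Ahlfors regular space, the existence of a regular map into a Euclidean space guarantees the existence of a bi-Lipschitz one. David and Eriksson-Bique \cite{DEB} showed that the slit carpet of Merenkov \cite{Mer} is a counterexample. Eriksson-Bique and Joutsenlahti \cite{EJ} then determined, up to a logarithmic factor, how badly the finite stages of this carpet embed. In this note we simplify the proof of their theorem and close the gap between its two bounds.

Informally, $\bM_n$ is the unit square, cut open along a vertical slit in the middle of each dyadic square of the first $n$ generations. Each slit is half as long as the side of its square, and distances are measured along paths that do not cross the cuts. Section \ref{sec:notation} has the precise definition.

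\subsection{Bounds for the Euclidean distortion of $\bM_n$}
Write $C_n$ for the infimum of the distortions of bi-Lipschitz maps $\bM_n\to\R^N$, where $N$ is unrestricted. The following is \cite[Theorem 1.1]{EJ}, with explicit constants.

\begin{theorem}\label{thm:main}
For every $n\ge2$,
\[
\frac19\sqrt{\frac{n}{\log_2 n}}\le C_n\le 8\sqrt{2n+1}.
\]
\end{theorem}

The upper bound is proved in \cite{EJ} by the method of Assouad \cite{Ass}. That proof compares the metrics of different stages, colors a net at each scale, builds local embeddings with a gluing theorem of Lang and Plaut \cite{LP}, and extends them by McShane's theorem. In Section \ref{sec:upper} we keep only Assouad's idea of treating each scale separately. The embedding consists of the two planar coordinates and one explicit function for each generation of slits.

The lower bound in \cite{EJ} belongs to a line of extremal arguments \cite{BK,Laa,LP,DEB}. One takes a vertical pair of maximal stretch, finds a more stretched pair on one side of a slit, moves it sideways and subdivides it. The outcome is a recursion for the maximal stretch, with an error term that has to be absorbed at each step. In Section \ref{sec:lower} we need neither extremal pairs nor a recursion. We find one vertical line on which an embedding of distortion $D$ bends at about $n/\log D$ scales, and an exact identity bounds the total bending by $D^2$.

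This argument has close precedents. Skipping logarithmically many scales is an idea of \cite[Section 4]{EJ}. That an embedding must bend on one side of a slit is the basic observation of \cite{DEB}, and our Lemma \ref{lem:bend} is a variant of the dichotomy in \cite[Lemma 6.2]{EJ}. There the dichotomy serves a different theorem, on carpets with shrinking slits, and is combined with a traveling salesman estimate and a singular measure. Second differences and nested intervals take the place of those two tools here. The identity we use is the classical orthogonality of dyadic martingale differences; see \cite{Ost} for an earlier use of martingales along geodesics to rule out embeddings. None of these results is assumed below.

\subsection{Sharpness of the lower bound}
Whether the logarithm in Theorem \ref{thm:main} is necessary was left open in \cite[Section 1.1]{EJ}. With an explicit embedding at hand, this can be settled quickly.

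\begin{theorem}\label{thm:sharp}
For every $n\ge 2$ we have $C_n\le 66\sqrt{n/\log_2 n}$. Hence $C_n\in\Theta\big(\sqrt{n/\log n}\big)$.
\end{theorem}

Thus the distortion grows strictly more slowly than for the Laakso graphs, where its order is $\sqrt n$; see \cite{Laa,LP}. The proof is in Section \ref{sec:sharp}, which is not needed for Theorem \ref{thm:main}. The further results of \cite{EJ}, on other targets and other carpets, are not treated here.

\section{Notation and definitions}\label{sec:notation}

\noindent A map $f$ from a metric space to a Hilbert space is \emph{$(a,b)$-bi-Lipschitz} if
\[
a\,d(p,q)\le|f(p)-f(q)|\le b\,d(p,q)
\]
for all $p,q$. Its \emph{distortion} is the least possible ratio $b/a$. We write $t_+=\max(t,0)$. Let $\cD_k$ be the family of closed dyadic subintervals of $[0,1]$ of length $2^{-k}$, and let $X_k\subset\R$ be the set of odd multiples of $2^{-k-1}$. The sets $X_k$ are pairwise disjoint.

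\subsection{Construction of the slit carpets}
The \emph{slits of level $k$} are the vertical segments of length $2^{-k-1}$ that make up the set
\[
\big\{(x,y)\in[0,1]^2:\ x\in X_k,\ \dist(y,2^{-k}\Z)\ge2^{-k-2}\big\}.
\]
Let $M_n$ be the unit square with the slits of levels $1,\dots,n$ removed, let $d$ be its path metric, and let $\bM_n$ be the completion of $(M_n,d)$. This is the indexing of \cite[Section 2.1]{EJ}. Including the slit of level $0$ would change only the constants below. We will use the following immediate property of the slits.
\begin{equation}\label{eq:grid}
\begin{gathered}
\text{Slits of level at least $k$ miss every horizontal line with height in $2^{-k}\Z$.}\\
\text{Slits of level less than $k$ have their $x$-coordinate in $2^{-k}\Z$.}
\end{gathered}
\end{equation}

Call $x\in[0,1]$ \emph{generic} if it is not a dyadic rational, and call a point $(x,y)$ of the square generic if $x$ is. For generic $x$, the segment $\{x\}\times[0,1]$ lies in $M_n$. Generic points are dense in $\bM_n$, so it suffices to define an embedding and check its bounds on them. Also, a continuous piecewise affine map on $M_n$ whose differential has norm at most $L$ is locally $L$-Lipschitz, and hence $L$-Lipschitz for the path metric $d$.

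Finally, put
\[
\tau_k(y)=\big(\dist(y,2^{-k}\Z)-2^{-k-2}\big)_+ .
\]
This function is $1$-Lipschitz, and $0\le\tau_k\le2^{-k-2}$. At a point of height $y$ on a slit of level $k$, it is the distance to the nearer tip. The next lemma says that, up to constants, a path only has to pay for going around one slit.

\begin{lemma}\label{lem:detour}
Let $p=(x,y)$ and $q=(x',y')$ be generic, with $\delta=x'-x\ge0$. Let $K$ be the set of levels $k\in\{1,\dots,n\}$ for which $X_k$ meets the interval $(x,x')$. Then
\[
d(p,q)\le5\delta+|y-y'|+2\max_{k\in K}\tau_k(y),
\]
where the maximum is $0$ if $K$ is empty.
\end{lemma}

\begin{proof}
We may assume $\delta>0$. Choose an integer $m\ge0$ with $\delta\le2^{-m}<2\delta$. It suffices to find a height $t\in2^{-m}\Z\cap[0,1]$ such that
\[
[x,x']\times\{t\}\subset M_n\qquad\text{and}\qquad|t-y|\le2^{-m}+\max_{k\in K}\tau_k(y),
\]
because the path from $p$ to $q$ through $(x,t)$ and $(x',t)$ has length at most $2|t-y|+\delta+|y-y'|$.

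By \eqref{eq:grid}, only slits of a level $k\in K$ with $k<m$ can block such a segment. There is at most one such level, since $(x,x')$ contains at most one point of $2^{-m}\Z$. If there is none, take $t\in 2^{-m}\Z$ nearest to $y$. Otherwise, move from $y$ towards a nearest point $y_0$ of $2^{-k}\Z$, and stop at the first $t\in2^{-m}\Z$ with $|t-y_0|<2^{-k-2}$. This happens at $y_0$ at the latest. The height $t$ misses the slits of level $k$, and $|t-y|\le\tau_k(y)+2^{-m}$.
\end{proof}

\section{Upper bound for the distortion in Theorem \ref{thm:main}}\label{sec:upper}

\noindent We open each slit by raising a triangular flap on its right side. The slope of the flap is a parameter $W\ge1$, which will be $1$ for Theorem \ref{thm:main}. For $1\le k\le n$ let
\[
\xi_k(x)=x-\max\{c\in X_k:c<x\},\qquad u_k(x,y)=\big(\tau_k(y)-W\xi_k(x)\big)_+ .
\]
The function $\xi_k$ jumps only on $X_k$. If $(c,y)\in M_n$ and $c\in X_k$, then $\tau_k$ vanishes near $y$, so $u_k$ vanishes near $(c,y)$. Thus $u_k$ is continuous and piecewise affine on $M_n$, with gradient $(-W,\pm1)$ on the pieces where it is positive.

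Suppose that $X_k$ meets $(x,x')$ and that $\delta=x'-x<\tau_k(y)$. Since $\tau_k\le 2^{-k-2}$, we then have $\xi_k(x)\ge2^{-k}-\delta>\tau_k(y)$, while $\xi_k(x')\le\delta$. Therefore
\begin{equation}\label{eq:jump}
u_k(x,y)=0\qquad\text{and}\qquad u_k(x',y)\ge\tau_k(y)-W\delta .
\end{equation}

\begin{theorem}\label{thm:upper}
For $W=1$, the map $G=(x,y,u_1,\dots,u_n)$ extends to a $(\frac18,\sqrt{2n+1})$-bi-Lipschitz map $\bM_n\to\R^{n+2}$.
\end{theorem}

\begin{proof}
Each $u_k$ is $\sqrt2$-Lipschitz for $d$, so $G$ is $\sqrt{2n+1}$-Lipschitz. Let $p,q,\delta,K$ be as in Lemma \ref{lem:detour}. For $k\in K$, either $\tau_k(y)\le\delta$ or \eqref{eq:jump} applies. In both cases
\[
\tau_k(y)\le\delta+|u_k(x',y)-u_k(x,y)|\le\delta+|y-y'|+|u_k(q)-u_k(p)| .
\]
Lemma \ref{lem:detour} and the Cauchy--Schwarz inequality now give
\[
d(p,q)\le7\delta+3|y-y'|+2\max_k|u_k(q)-u_k(p)|\le8\,|G(q)-G(p)| .\qedhere
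\]
\end{proof}

\begin{remark}
The target dimension plays no role in the definition of $C_n$. The statement of \cite[Theorem 3.2]{EJ} mentions a dimension independent of $n$, but the map constructed there, like ours, has a number of coordinates that grows with $n$. We make no claim about a fixed dimension.
\end{remark}

\section{Lower bound for the distortion in Theorem \ref{thm:main}}\label{sec:lower}

\noindent Let $f$ be a $(1,D)$-bi-Lipschitz map from $\bM_n$ to a Hilbert space, and put $j=\lceil\log_2(8D)\rceil$. For generic $x$ and an interval $I=[a,b]$ with midpoint $m$, let
\[
\Delta_I(x)=f(x,a)-2f(x,m)+f(x,b).
\]
We measure how much $f$ bends and stretches the vertical line over $x$, at scale $2^{-k}$, by
\[
E_k(x)=2^k\sum_{I\in\cD_k}|\Delta_I(x)|^2,\qquad S_k(x)=2^k\sum_{[a,b]\in\cD_k}|f(x,b)-f(x,a)|^2 .
\]
The parallelogram law for the vectors $f(x,b)-f(x,m)$ and $f(x,m)-f(x,a)$ gives $E_k=S_{k+1}-S_k$. Since $0\le S_k\le D^2$, it follows that
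\begin{equation}\label{eq:bessel}
\sum_{k=1}^nE_k(x)\le D^2\qquad\text{for every generic }x.
\end{equation}
On the other hand, a column of slits forces bending on one of its two sides.

\begin{lemma}\label{lem:bend}
Let $1\le k\le n$. Every $J\in\cD_k$ contains an interval $J'\in\cD_{k+j}$ such that $E_k(x)\ge\frac1{16}$ for all generic $x\in J'$.
\end{lemma}

\begin{proof}
Put $h=2^{-k}$ and let $c$ be the midpoint of $J$. Let $J^-,J^+\in\cD_{k+j}$ be the intervals immediately to the left and right of $c$. Take any generic $x\in J^-$ and $x'\in J^+$, so that $x'-x\le h/(4D)$.

Let $I=[a,b]\in\cD_k$ have midpoint $m$. By \eqref{eq:grid}, the horizontal segments from $x$ to $x'$ at heights $a$ and $b$ meet no slit. In contrast, a path from $(x,m)$ to $(x',m)$ must go around the slit of length $h/2$ centered at $(c,m)$, so its length is at least $h/2$. Hence
\[
|\Delta_I(x)-\Delta_I(x')|\ge2\cdot\frac h2-2D\cdot\frac h{4D}=\frac h2,
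\]
and so $|\Delta_I(x)|^2+|\Delta_I(x')|^2\ge h^2/8$. Summing over $I\in\cD_k$ gives
\[
E_k(x)+E_k(x')\ge\tfrac18 .
\]
Thus, if the bound $E_k\ge\frac1{16}$ fails at some generic point of $J^-$, it holds at all generic points of $J^+$.
\end{proof}

\begin{theorem}\label{thm:lower}
If $\bM_n$ admits a $(1,D)$-bi-Lipschitz map to a Hilbert space, then
\[
n\le16D^2\lceil\log_2(8D)\rceil .
\]
In particular, $D\ge\frac19\sqrt{n/\log_2n}$ for $n\ge2$.
\end{theorem}

\begin{proof}
Start with any interval in $\cD_1$ and apply Lemma \ref{lem:bend} at the levels $k=1,\,1+j,\,1+2j,\dots$ not exceeding $n$, each time to the interval just obtained. The intervals are nested, so a generic point $x$ of the last one has $E_k(x)\ge\frac1{16}$ at all $\lceil n/j\rceil$ of these levels. By \eqref{eq:bessel}, $n/j\le16D^2$.

For the last claim we may assume $D\le\sqrt n$. Then $j\le4+\frac12\log_2n\le\frac92\log_2n$, and so $n\le72D^2\log_2n$.
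\end{proof}

Theorems \ref{thm:upper} and \ref{thm:lower} together prove Theorem \ref{thm:main}.

\section{The sharp upper bound in Theorem \ref{thm:sharp}}\label{sec:sharp}

\noindent We return to the flaps $u_k$ of Section \ref{sec:upper}, now with $W=2^j$ for an integer $j\ge1$ to be chosen. Steep flaps are thin, so only about $n/j$ of them overlap at any point. The price is that each has horizontal slope $-W$. These slopes are all equal, however, and they cancel when one flap is subtracted from another. This suggests the definitions
\[
U_k=\max(u_k,\dots,u_n),\qquad U_{n+1}=0,\qquad v_k=U_k-U_{k+1}=(u_k-U_{k+1})_+ .
\]
These functions are continuous and piecewise affine on $M_n$, and $0\le v_k\le u_k$. Each $U_k$ is $1$-Lipschitz in $y$, so each $v_k$ is $2$-Lipschitz in $y$.

\begin{lemma}\label{lem:overlap}
At every point $(x,y)\in M_n$, at most $\lceil n/j\rceil$ of the functions $u_1,\dots,u_n$ are positive. Moreover, $U_{k+1}(x,y)\le\xi_k(x)$ for $1\le k\le n$.
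\end{lemma}

\begin{proof}
Suppose that $i>k$ and $u_i(x,y)>0$. We claim that
\begin{equation}\label{eq:gap}
2^{-i-1}<\xi_k(x).
\end{equation}
Indeed, $c=x-\xi_k(x)$ lies in $X_k\subset2^{-i}\Z$. If \eqref{eq:gap} failed, the last point of $X_i$ before $x$ would be $c-2^{-i-1}$. This would give $\xi_i(x)>2^{-i-1}>\tau_i(y)$, and so $u_i(x,y)=0$.

Since $u_i\le2^{-i-2}$, the second assertion follows from \eqref{eq:gap}. If also $u_k(x,y)>0$, then $\xi_k(x)<2^{-k-2-j}$, and \eqref{eq:gap} forces $i>k+j$. This proves the first assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Consider the map
\[
F=(Wx,\,y,\,v_1,\dots,v_n):M_n\to\R^{n+2}.
\]
Cut the square along finitely many lines into open cells, so that on each cell every $u_k$ and every $U_k$ is affine, and is either positive throughout or identically zero. On a cell, $\partial_xU_k=-W$ if $U_k>0$, and $\partial_xU_k=0$ otherwise. Since $U_1\ge\dots\ge U_{n+1}=0$, at most one of the derivatives $\partial_xv_k$ is nonzero, and that one equals $-W$. Moreover, $|\partial_yv_k|\le2$, and by Lemma \ref{lem:overlap} all but at most $\lceil n/j\rceil$ of the $v_k$ vanish on the cell. Therefore
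\begin{equation}\label{eq:lip}
|\partial_xF|^2+|\partial_yF|^2\le2W^2+1+4\lceil n/j\rceil .
\end{equation}

Next, let $p,q,\delta,K$ be as in Lemma \ref{lem:detour}, and let $k\in K$. If $\delta<\tau_k(y)$, then \eqref{eq:jump} and Lemma \ref{lem:overlap} give $v_k(x,y)=0$ and
\[
v_k(x',y)\ge u_k(x',y)-\xi_k(x')\ge\tau_k(y)-2W\delta .
\]
So, whether or not $\delta<\tau_k(y)$, we have
\[
\tau_k(y)\le2W\delta+2|y-y'|+|v_k(q)-v_k(p)| .
\]
By Lemma \ref{lem:detour} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:colip}
d(p,q)\le9W\delta+5|y-y'|+2\max_k|v_k(q)-v_k(p)|\le11\,|F(q)-F(p)| .
\end{equation}

Finally, choose $j=\lceil\frac14\log_2n\rceil$, so that $W\le 2n^{1/4}$. The right side of \eqref{eq:lip} is then at most
\[
8\sqrt n+5+\frac{16n}{\log_2n}\le\frac{36n}{\log_2n},
\]
where we used $\log_2n\le2\sqrt n$ and $5\log_2n\le4n$. Hence $F$ is $6\sqrt{n/\log_2n}$-Lipschitz. By \eqref{eq:colip}, it extends to an embedding of $\bM_n$ with distortion at most $66\sqrt{n/\log_2n}$. The matching lower bound is Theorem \ref{thm:lower}.
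\end{proof}

\end{document}
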